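\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\tn}[1]{|||#1|||}
\newcommand{\Trad}{\mathcal{T}_{rad}(\R^d)}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Mizohata-Takeuchi estimates for the Navier-Lam\'e operator]{An elementary proof of the radial Mizohata-Takeuchi estimates for the Navier-Lam\'e operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35J47, 74B05. Secondary 42B37.}
\keywords{Elasticity system, weighted resolvent estimates, X-ray transform.}

\begin{abstract}
Barcel\'o, Ruiz, Vilela and Wright showed that, in dimensions 2 and 3, the outgoing resolvent of the Navier-Lam\'e operator satisfies weighted $L^2$ estimates for weights whose radial majorant has bounded X-ray transform. We give a short proof, valid in every dimension $d\ge2$. A pointwise inequality reduces the problem to the Helmholtz equation. We then prove the Helmholtz estimate, due to Barcel\'o, Ruiz and Vega, by an energy argument. Neither addition formulae nor bounds for Bessel functions of large order are used.
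\end{abstract}

\maketitle

\section{Introduction and statement of results}

The Mizohata-Takeuchi conjecture, which grew out of the Cauchy problem for Schr\"odinger equations with first order terms \cite{M}, asks whether the Fourier extension operator of the sphere maps $L^2(S^{d-1})$ into $L^2(V)$ whenever the weight $V$ has bounded integrals over lines. Cairo \cite{C} disproved it for general weights. For radial weights it is a theorem of Barcel\'o, Ruiz and Vega \cite{BRV} and of Carbery and Soria \cite{CS}.

Given $V:\R^d\to[0,\infty)$, put $\widetilde V(r)=\sup_{|x|=r}V(x)$. We write $V\in\Trad$ if $V$ and $\widetilde V$ are measurable and
\begin{equation}\label{norm}
\tn{V}:=\sup_{\rho\ge0}\int_\rho^\infty\frac{r\,\widetilde V(r)}{(r^2-\rho^2)^{1/2}}\,dr<\infty.
\end{equation}
When $V$ is radial, the integral in \eqref{norm} is half the integral of $V$ over a line at distance $\rho$ from the origin, so that
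\begin{equation}\label{xray}
2\,\tn{V}=\sup_{x\in\R^d,\ \theta\in S^{d-1}}\int_{\R}V(x+\tau\theta)\,d\tau.
\end{equation}

For $k>0$ and $f\in C_0^\infty(\R^d)$, let $R_kf$ be the solution of $(\Delta+k^2)u=f$ that satisfies, uniformly in the direction, the Sommerfeld condition
\begin{equation}\label{sommerfeld}
(\partial_r-ik)u=o(r^{-(d-1)/2}),\qquad r=|x|\to\infty.
\end{equation}
By estimating Bessel and Hankel functions uniformly in their order, it was also proved in \cite{BRV} that
\begin{equation}\label{scalar}
k\,\|R_kf\|_{L^2(V)}\le c\,\tn{V}\,\|f\|_{L^2(V^{-1})}.
\end{equation}

This paper concerns the analogue of \eqref{scalar} for the system of linear elasticity,
\begin{equation}\label{lame}
\Delta^*\bu+\omega^2\bu=\bff,\qquad \Delta^*=\mu\Delta+(\lambda+\mu)\nabla\dv,
\end{equation}
where $\omega>0$, $\mu>0$ and $2\mu+\lambda>0$. The wave numbers are $k_p=\omega/\sqrt{2\mu+\lambda}$ and $k_s=\omega/\sqrt{\mu}$. Off the support of $\bff$, a solution has compressional and shear parts
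\[
\bu_p=-k_p^{-2}\nabla\dv\bu,\qquad \bu_s=\bu-\bu_p.
\]
We call $\bu$ \emph{outgoing} if it obeys the Kupradze radiation conditions, that is, if $\bu_p$ and $\bu_s$ satisfy \eqref{sommerfeld} with $k=k_p$ and $k=k_s$ respectively. Outgoing solutions are unique: when $\bff=0$ both parts solve homogeneous Helmholtz equations in all of $\R^d$, and \eqref{sommerfeld} forces them to vanish.

Several weighted estimates for $R_k$ were carried over to \eqref{lame} in \cite{BFPRV}, by means of Riesz transforms and the Rubio de Francia algorithm. Barcel\'o, Ruiz, Vilela and Wright \cite{BRVW} showed that this method is not available for $\Trad$, on which the Hardy-Littlewood maximal operator is unbounded. They nevertheless obtained the next two theorems for $d=2,3$. We give a simpler proof, which covers all dimensions.

\begin{theorem}\label{main}
Let $d\ge2$. There is a constant $c=c(d,\lambda,\mu)$ such that, for all $V\in\Trad$, $\omega>0$ and $\bff\in C_0^\infty(\R^d;\mathbb C^d)$, the outgoing solution of \eqref{lame} satisfies
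\[
\int_{\R^d}|\bu|^2V\,dx\le\frac{c}{\omega^2}\,\tn{V}^2\int_{\R^d}|\bff|^2V^{-1}\,dx.
\]
\end{theorem}

\begin{theorem}\label{gradient}
With the same hypotheses,
\[
\int_{\R^d}|\nabla\bu|^2V\,dx\le c\,\tn{V}^2\int_{\R^d}|\bff|^2V^{-1}\,dx.
\]
\end{theorem}

Versions with two weights follow on taking $V=V_1/\tn{V_1}+V_2/\tn{V_2}$.

The proof of Theorem \ref{main} in \cite{BRVW} expands the fundamental matrix by an addition formula, one for each dimension. It combines the Bessel function estimates of \cite{BRV} with six further lemmas, which use Debye expansions and cancellations between the two kinds of waves. Theorem \ref{gradient} is deduced there from the results of \cite{BRV} by a decomposition in frequency, and the authors leave open whether Theorem \ref{main} can be treated in a similar way.

The paper is organized in three further sections. In Section \ref{sec:pointwise} we bound $|\bu|+|\nabla\bu|$ pointwise by an average of $|\bff|+|R_{k_p}\bff|+|R_{k_s}\bff|$. In Section \ref{sec:proof} we deduce both theorems from this bound and \eqref{scalar}, by two applications of the Cauchy-Schwarz inequality. The idea of moving an integrable kernel onto the weight is taken from \cite[Section 5]{BRVW}, and the bound for the average of $|\bff|$ is a form of the Riesz potential estimate \cite[(2.15)]{BRV}.

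In Section \ref{sec:key} we prove \eqref{scalar} itself, so that no result of \cite{BRV} or \cite{BRVW} is assumed. After separation of variables there is one turning point. Beyond it we use Sonin's function, a classical monotone energy, in the form that Krasikov \cite[Sections 2 and 3]{Kr} applies to Bessel functions. We apply it directly to the inhomogeneous equation, in the spirit of the energy method for resolvents (see for instance \cite{D}). Before the turning point, condition \eqref{norm} gives in one line a Hardy inequality for the quadratic form of the equation. This observation replaces the uniform asymptotics and the dyadic decompositions of the earlier proofs.

\medskip
\textbf{Notation.} We write $X\lesssim Y$ if $X\le cY$ with $c$ depending only on $d$, $\lambda$ and $\mu$. Where $V=0$, the product $|f|^2V^{-1}$ means $0$ if $f=0$ and $+\infty$ otherwise. Scalar operators act on vectors componentwise.

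\section{A pointwise bound for the outgoing solution}\label{sec:pointwise}

We use only the following standard facts about $R_k$, which is convolution with the outgoing fundamental solution (see \cite[Chapter 9]{Mc}). For $f\in C_0^\infty(\R^d)$ the function $R_kf$ is smooth and is $O(r^{-(d-1)/2})$ at infinity, and $\partial^\alpha R_kf=R_k\partial^\alpha f$. In particular all its derivatives are bounded.

Consider the positive radial kernel
\[
K(x)=\int_0^\infty\tau^{-(d+1)/2}\,e^{-\tau/2}\,e^{-|x|^2/(8\tau)}\,d\tau.
\]
It satisfies
\begin{equation}\label{K}
\|K\|_{L^1}\lesssim1,\qquad K(x)\lesssim|x|^{1-d}.
\end{equation}
For the first bound, integrate in $x$ first. For the second, drop the factor $e^{-\tau/2}$ and rescale $\tau$ by $|x|^2$; the resulting integral converges because $d\ge2$.

\begin{proposition}\label{pointwise}
Let $\omega=1$ and $\bff\in C_0^\infty(\R^d;\mathbb C^d)$. The outgoing solution of \eqref{lame} satisfies, at every point,
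\[
|\bu|+|\nabla\bu|\lesssim K*\big(|\bff|+|R_{k_p}\bff|+|R_{k_s}\bff|\big).
\]
\end{proposition}

\begin{proof}
The solution is given by Kupradze's classical formula
\begin{equation}\label{kupradze}
\bu=\bu_1+\bu_2,\qquad \bu_1=(k_s^2+\nabla\dv)R_{k_s}\bff,\qquad \bu_2=-\nabla\dv R_{k_p}\bff.
\end{equation}
Indeed, $\dv\bu_1=\dv\bff$ and $\nabla\dv\bu_2=\Delta\bu_2$, so
\[
(\Delta^*+1)\bu_1=\bff+(2\mu+\lambda)\nabla\dv\bff,\qquad
(\Delta^*+1)\bu_2=-(2\mu+\lambda)\nabla\dv\bff.
\]
The same relations show that $\bu_p=\bu_2$ and $\bu_s=\bu_1$ off the support of $\bff$. These satisfy the radiation conditions because $R_k$ commutes with derivatives.

Using $\Delta R_k\bff=\bff-k^2R_k\bff$ twice, we find
\[
(1-\Delta)^2R_k\bff=(1+k^2)^2R_k\bff+(\Delta-k^2-2)\bff.
\]
Now apply $(1-\Delta)^2$ to \eqref{kupradze}. The two terms $\pm\nabla\dv\Delta\bff$ cancel, and we are left with
\begin{equation}\label{identity}
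\begin{split}
(1-\Delta)^2\bu={}&(1+k_s^2)^2(k_s^2+\nabla\dv)R_{k_s}\bff-(1+k_p^2)^2\,\nabla\dv R_{k_p}\bff\\
&+k_s^2(\Delta-k_s^2-2)\bff+(k_p^2-k_s^2)\nabla\dv\bff.
\end{split}
\end{equation}
The right side contains at most two derivatives of $\bff$, $R_{k_p}\bff$ and $R_{k_s}\bff$.

Let $p_\tau(x)=(4\pi\tau)^{-d/2}e^{-|x|^2/(4\tau)}$ be the heat kernel, and let $G=\int_0^\infty\tau e^{-\tau}p_\tau\,d\tau$. Then $\widehat G(\xi)=(1+|\xi|^2)^{-2}$, so $\bu=G*(1-\Delta)^2\bu$. For $|\alpha|\le3$ we have
\[
\int_0^\infty\tau e^{-\tau}|\partial^\alpha p_\tau(x)|\,d\tau
\lesssim\int_0^\infty\tau^{(3-|\alpha|)/2}\,\tau^{-(d+1)/2}e^{-\tau}e^{-|x|^2/(8\tau)}\,d\tau\lesssim K(x).
\]
Hence $G\in W^{3,1}(\R^d)$ and $|\partial^\alpha G|\lesssim K$ for $|\alpha|\le3$. To conclude, convolve \eqref{identity} with $G$ and with $\nabla G$, and let all the derivatives fall on $G$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{gradient}}\label{sec:proof}

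We need one lemma, which is \eqref{scalar} with an explicit constant. It is proved in Section \ref{sec:key}.

\begin{lemma}\label{key}
Let $d\ge2$, $k>0$ and $f\in C_0^\infty(\R^d)$. If $V\in\Trad$ is radial, then
\[
k\,\|R_kf\|_{L^2(V)}\le12\,\tn{V}\,\|f\|_{L^2(V^{-1})}.
\]
\end{lemma}

\begin{proof}[Proof of Theorems \ref{main} and \ref{gradient}]
Replacing $V$ by $\widetilde V(|x|)$ increases the left sides and decreases the right sides. So we may assume that $V$ is radial and, after a change on a null set of radii, finite and Borel. The function $\bu(\cdot/\omega)$ is the outgoing solution at frequency $1$ with source $\omega^{-2}\bff(\cdot/\omega)$, and $\tn{V(\cdot/\omega)}=\omega\tn{V}$. So we may take $\omega=1$. Finally, we may assume that $\tn{V}=1$ and $\int|\bff|^2V^{-1}<\infty$.

The weight $W=K*V$ is radial, and
\begin{equation}\label{W}
\tn{W}\lesssim1,\qquad \|W\|_{L^\infty}\lesssim1.
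\end{equation}
The first bound holds because $K$ is integrable and the right side of \eqref{xray} is invariant under translations of $V$. For the second, \eqref{K} and polar coordinates centred at $x$ give
\[
W(x)\lesssim\int_{S^{d-1}}\int_0^\infty V(x+\tau\theta)\,d\tau\,d\sigma(\theta)\lesssim1.
\]

We now estimate the terms in Proposition \ref{pointwise}. By the Cauchy-Schwarz inequality, $(K*|\bff|)^2\le W\cdot K*(|\bff|^2V^{-1})$. Therefore, by Fubini's theorem and \eqref{W},
\[
\int(K*|\bff|)^2\,V\le\|W\|_{L^\infty}\int|\bff|^2V^{-1}W\lesssim\int|\bff|^2V^{-1}.
\]
Likewise $(K*|R_k\bff|)^2\le\|K\|_{L^1}\,K*|R_k\bff|^2$. For $k=k_p$ and $k=k_s$, Lemma \ref{key} with the weight $V+W$ then gives
\[
\int(K*|R_k\bff|)^2\,V\lesssim\int|R_k\bff|^2\,W\lesssim\int|\bff|^2(V+W)^{-1}\le\int|\bff|^2V^{-1}.
\]
Thus $\int(|\bu|^2+|\nabla\bu|^2)V\lesssim\int|\bff|^2V^{-1}$, which proves both theorems.
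\end{proof}

\section{Proof of the key lemma}\label{sec:key}

\begin{proof}[Proof of Lemma \ref{key}]
Scaling as before, we assume that $k=1$, $\tn{V}=1$ and $f\in L^2(V^{-1})$. Let $u=R_1f$.

\medskip
\emph{Step 1: separation of variables.}
Let $Y$ be a spherical harmonic of degree $n$, normalized in $L^2(S^{d-1})$, and let $\nu=n+(d-2)/2\ge0$. Throughout, $r=e^t$ and primes denote derivatives in $t\in\R$. Put
\begin{align*}
v(t)&=r^{(d-2)/2}\int_{S^{d-1}}u(r\theta)\overline{Y(\theta)}\,d\sigma(\theta),& q(t)&=r^2-\nu^2,\\
g(t)&=r^{(d+2)/2}\int_{S^{d-1}}f(r\theta)\overline{Y(\theta)}\,d\sigma(\theta),& w(t)&=r^2V(r).
\end{align*}
Since $r^2\Delta=\partial_t^2+(d-2)\partial_t+\Delta_{S^{d-1}}$, the Helmholtz equation gives
\begin{equation}\label{ode}
v''+qv=g.
\end{equation}
Define
\[
X^2=\int_\R|v|^2w\,dt,\qquad F^2=\int_\R|g|^2w^{-1}\,dt,\qquad P=\int_\R|g||v|\,dt.
\]
As $Y$ runs over an orthonormal basis, the numbers $X^2$ add up to $\|u\|_{L^2(V)}^2$ and the numbers $F^2$ add up to $\|f\|^2_{L^2(V^{-1})}$. It therefore suffices to prove $X\le12F$.

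The decay of $u$ and \eqref{sommerfeld} give
\begin{equation}\label{infinity}
v=O(r^{-1/2}),\qquad v'=irv+o(r^{1/2}),\qquad t\to+\infty.
\end{equation}
No uniformity in $Y$ is needed here. As $t\to-\infty$, the smoothness of $u$ at the origin shows that $v$ is bounded and $v'\to0$. If $\nu>0$, then also $v\to0$, because either $d\ge3$ or $Y$ has mean zero. Moreover $P<\infty$, since $g=O(r^2)$ and $g$ vanishes for large $t$.

The coefficient $q$ changes sign at $t_0=\log\nu$, where $t_0=-\infty$ if $\nu=0$. We use the hypothesis on $V$ once on each side of this point. Taking $\rho=\nu$ in \eqref{norm}, we get
\begin{equation}\label{wout}
\int_{t_0}^\infty q^{-1/2}w\,dt\le1.
\end{equation}
For $t<t_0$, taking $\rho=r=e^t$, we get
\begin{equation}\label{win}
\int_t^{t_0}w=\int_r^\nu\tau V(\tau)\,d\tau
\le(\nu^2-r^2)^{1/2}\int_r^\nu\frac{\tau V(\tau)\,d\tau}{(\tau^2-r^2)^{1/2}}\le|q(t)|^{1/2}.
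\end{equation}

\medskip
\emph{Step 2: the region $t>t_0$.}
We claim that
\begin{equation}\label{envelope}
|v|^2\le A\,q^{-1/2}\quad\text{on }(t_0,\infty),\qquad\text{where } A=4P+4F^2.
\end{equation}
Let $b=q^{-1/4}$ and $\kappa=(1+b^3b'')^{-1}$. From $q'=2r^2$ we compute
\[
b^3b''=\frac{5r^4}{4q^3}-\frac{r^2}{q^2}=\frac1{4q}+\frac{3\nu^2}{2q^2}+\frac{5\nu^4}{4q^3},
\]
which decreases to $0$. Hence $\kappa$ is positive and increases to $1$. In the unknowns $y=v/b$ and $z=bv'-b'v$, equation \eqref{ode} reads
\[
y'=\frac{z}{b^2},\qquad z'=-\frac{y}{\kappa b^2}+bg.
\]
So Sonin's function $E=|y|^2+\kappa|z|^2$ satisfies
\begin{equation}\label{sonin}
E'=\kappa'|z|^2+2\kappa b\re(g\bar z)\ge-2b|g|\sqrt E.
\end{equation}

By \eqref{infinity}, as $t\to\infty$ each of $|y|^2$, $|z|^2$ and $\im(v'\bar v)$ equals $r|v|^2+o(1)$. Also $\im(v'\bar v)$ vanishes at $-\infty$, and by \eqref{ode} its derivative is $\im(g\bar v)$. Consequently
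\[
\lim_{t\to\infty}E(t)=2\im\int_\R g\bar v\,dt\le2P.
\]
Fix $t>t_0$ and let $M=\sup_{[t,\infty)}E$, which is finite. By the Cauchy-Schwarz inequality and \eqref{wout}, $\int_{t_0}^\infty b|g|\le F$. Integrating \eqref{sonin} from any point of $[t,\infty)$ to $\infty$, we obtain
\[
M\le2P+2F\sqrt M\le2P+2F^2+M/2.
\]
Thus $q(t)^{1/2}|v(t)|^2=|y(t)|^2\le M\le A$, which is \eqref{envelope}. Together with \eqref{wout} this yields
\begin{equation}\label{outer}
\int_{t_0}^\infty|v|^2w\,dt\le A.
\end{equation}

\medskip
\emph{Step 3: the region $t<t_0$.}
This region is empty if $\nu=0$, so let $\nu>0$. Then $|v(t)|^2\le\int_{-\infty}^t2|v||v'|$. Fubini's theorem and \eqref{win} give the Hardy inequality
\begin{equation}\label{hardy}
\int_{-\infty}^{t_0}|v|^2w\,dt\le\int_{-\infty}^{t_0}2|v||v'|\,|q|^{1/2}\,dt\le\int_{-\infty}^{t_0}\big(|v'|^2-q|v|^2\big)\,dt.
\end{equation}
By \eqref{ode}, the last integrand is
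\begin{equation}\label{virial}
|v'|^2-q|v|^2=\tfrac12(|v|^2)''-\re(g\bar v).
\end{equation}
We integrate this identity up to a point a little beyond $t_0$, where \eqref{envelope} controls the boundary term. By continuity there is $\delta>0$ with $\delta\,q(t_0+\delta)^{1/2}=1$. By the mean value theorem and \eqref{envelope}, some $t_1\in(t_0,t_0+\delta)$ satisfies
\[
(|v|^2)'(t_1)\le\delta^{-1}|v(t_0+\delta)|^2\le A.
\]
Since $q$ is increasing, \eqref{envelope} also gives $\int_{t_0}^{t_1}q|v|^2\le A\,\delta\,q(t_0+\delta)^{1/2}=A$. Integrating \eqref{virial} over $(-\infty,t_1)$ and using \eqref{hardy}, we conclude that
\begin{equation}\label{inner}
\int_{-\infty}^{t_0}|v|^2w\,dt\le\tfrac12(|v|^2)'(t_1)+P+\int_{t_0}^{t_1}q|v|^2\,dt\le\tfrac32A+P.
\end{equation}

\medskip
\emph{Step 4: conclusion.}
Adding \eqref{outer} and \eqref{inner} gives
\[
X^2\le\tfrac52A+P=11P+10F^2.
\]
In particular $X$ is finite. Since $P\le XF$, we have $X^2\le11XF+10F^2$, and therefore $X\le12F$.
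\end{proof}

\end{document}
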